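# Specular points of Gaussian surfaces: sharp conditions for the central limit theorem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_k$ be the number of solutions of $\nabla W(x)=kx$, where $W$ is a stationary Gaussian field on $\mathbb R^d$. Azaïs, León and Wschebor proved a central limit theorem for $S_k$ as $k\to0$, for $d=1$, under finite-range dependence and a fourth-moment hypothesis. In every dimension we give necessary and sufficient conditions for $\operatorname{Var}S_k$ to be finite and to be of order $k^{-d}$. We show that the latter property alone implies the central limit theorem, and we compute the asymptotic variance. Under one mild hypothesis at low frequencies, and with no decay of correlations, we also find the order of the variance and a necessary and sufficient condition for asymptotic normality.

## 1. Introduction

Let $W$ be a centered stationary Gaussian field on $\mathbb R^d$, $d\ge1$. In the Longuet-Higgins approximation, the number of specular points of the graph of $W$ is
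$$S_k=\#\{x\in\mathbb R^d:\nabla W(x)=kx\},\qquad k>0 .$$
All limits are as $k\to0$, which corresponds to a distant source and observer. We say that *the CLT holds* if $(S_k-\mathbb ES_k)/\sqrt{\operatorname{Var}S_k}$ converges in law to $N(0,1)$.

### 1.1 Previous results

The best results on $S_k$ that I know are those of Azaïs, León and Wschebor [ALW, Theorems 1, 2, 4]. They assume a compactly supported covariance.

* For $d=1$ and $C^4$ paths, $\operatorname{Var}S_k=\mathrm{const}/k+O(1)$. The CLT holds if, in addition, the counts in unit intervals have uniformly bounded fourth moments. The sufficient conditions given for this require $C^9$ or $C^{11}$ paths.
* For $d=2$ and $C^3$ paths, $\operatorname{Var}S_k=O(k^{-2})$. There is no constant, lower bound or CLT.

Chaos expansions for curve crossings and specular points in $d=1$ are in [KL3].

More is known for the stationary problem of counting zeros or critical points in a growing window. CLTs appear in [KL1, EL, ADD, AGLS]. Gass [Ga] obtains one for critical points of $C^3$ fields when the relevant derivatives of the covariance are square integrable. Maini and Nourdin [MN] give a spectral condition for a CLT for integral functionals of isotropic long-memory fields. All these conditions are only sufficient. The lack of a necessary and sufficient condition is pointed out in [LR] for linear variance, and the lack of a unifying spectral condition for normality under long memory is pointed out in [Ga].

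For finiteness of the second moment on a bounded set, Geman's condition is necessary and sufficient when $d=1$ [Ge, KL2]. For $d\ge2$, Azaïs and León [AL] prove sufficiency for critical points. They prove necessity for vector fields with independent isotropic coordinates, which excludes gradients.

### 1.2 Setting

Write $\Gamma(z)=\mathbb E[W(0)W(z)]=\int e^{iz\cdot\xi}\mu(d\xi)$, $X=\nabla W$ and $H=\nabla^2W$. Adding a constant to $W$ does not change $S_k$, so we take $\mu(\{0\})=0$. The only standing assumption is:

> $\int|\xi|^4d\mu<\infty$, and $H(0)$ is a nondegenerate Gaussian vector in the space $\mathrm{Sym}_d$ of symmetric matrices.

Nondegeneracy means that $\mu$ is not carried by the zero set of a nonzero quadratic form. For $\mu\ne0$ it is automatic if $d=1$ or if $\mu$ has a density. We assume neither isotropy nor $C^2$ paths.

The matrix $\Lambda=\operatorname{Var}X(0)$ is invertible, and $X(0)$ and $H(0)$ are independent. Let $p$ and $p_2$ be the densities of $N(0,\Lambda)$ and $N(0,2\Lambda)$. Put
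$$M(T)=\mathbb E|\det(H(0)+T)|\quad(T\in\mathrm{Sym}_d),\qquad m=M(0),\qquad m_k=M(-kI).$$
The function $M$ is smooth and even, so $m_k=m+O(k^2)$. Define the finite measure
$$\nu(d\xi)=(|\xi|^2+|\xi|^4)\,\mu(d\xi),$$
and consider three conditions.

* **(G)** $\int|\xi|^4\log(2+|\xi|)\,d\mu<\infty$.
* **(S)** $\nu$ has a density in $L^2(\mathbb R^d)$. Equivalently, $\Delta\Gamma$ and $\Delta^2\Gamma$ belong to $L^2(\mathbb R^d)$.
* **(S₀)** The restriction of $\nu$ to some neighbourhood of $0$ has a density in $L^2$.

Let $\square$ range over the cubes $k(j+[0,1)^d)$, $j\in\mathbb Z^d$, and set
$$A(k)=k^{-2d}\sum_\square\nu(\square)^2,\qquad B(k)=k^{-2d}\max_\square\nu(\square)^2,$$
$$L(k)=m^2k^{-2d-2}\int|\xi|^4e^{-\langle\Lambda\xi,\xi\rangle/k^2}\mu(d\xi).$$
Finally, let $\Delta_z=X(z)-X(0)$. When $\Delta_z$ has a density $p_{\Delta_z}$, put
$$G(z)=p_{\Delta_z}(0)\,\mathbb E\big[\,|\det H(0)\det H(z)|\ \big|\ \Delta_z=0\big].$$

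### 1.3 New results

**Theorem 1.** For every $k>0$ we have $\mathbb ES_k=m_kk^{-d}$, and $\mathbb ES_k^2<\infty$ if and only if (G) holds.

The formula for the mean is classical for smooth fields. For $d=1$, (G) is Geman's condition for $W'$.

**Theorem 2.**

(a) If (G) or (S) fails, then $k^d\operatorname{Var}S_k\to\infty$, the value $+\infty$ being allowed.

(b) If (G) and (S) hold, then the CLT holds and $\operatorname{Var}S_k\sim\theta k^{-d}+L(k)$, where
$$\theta=m+\int_{\mathbb R^d}\Big\{G(z)-m^2p_2(0)\Big[1-\tfrac12\operatorname{tr}\big(\Lambda^{-1}\nabla^2\Gamma(z)\big)\Big]\Big\}dz. \tag{1}$$
The integral converges absolutely, and $\theta>0$.

(c) If (G) holds and $\Gamma$ has compact support, then $\operatorname{Var}S_k=\theta k^{-d}+O(k^{1-d})$.

Thus $\operatorname{Var}S_k=O(k^{-d})$ if and only if (G) and (S) hold and $L(k)=O(k^{-d})$, and this bound on the variance implies the CLT. Observe that
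$$k^dL(k)=m^2k^{2-d}\int|\xi/k|^4e^{-\langle\Lambda\xi,\xi\rangle/k^2}d\mu .$$
This tends to $0$ if $\mu$ has a bounded density near $0$. For $d\le2$ it always tends to $0$, by dominated convergence. In the two physical dimensions we therefore obtain a complete answer.

**Corollary.** Let $d\in\{1,2\}$. Then $\operatorname{Var}S_k=O(k^{-d})$ if and only if (G) and (S) hold. In that case $k^d\operatorname{Var}S_k\to\theta>0$ and
$$\frac{S_k-mk^{-d}}{\sqrt{\theta k^{-d}}}\Longrightarrow N(0,1).$$

The last theorem covers long memory, singular spectra, and non-mixing fields.

**Theorem 3.** Assume (G) and (S₀). Then $\operatorname{Var}S_k\asymp L(k)+A(k)$, and the CLT holds **if and only if**
$$B(k)=o\big(L(k)+A(k)\big).$$

**Examples.**

1. Let $\mu$ have compact support not containing $0$. Suppose that for some $s>0$, balls of radius $\varepsilon\le1$ centered on the support have mass $\asymp\varepsilon^s$. Then $\operatorname{Var}S_k\asymp k^{s-2d}$ and $B(k)\asymp k^{2s-2d}$, so the CLT holds. This includes Berry's monochromatic wave in $d\ge2$, where $\operatorname{Var}S_k\asymp k^{-d-1}$. It also includes the symmetrized middle-thirds Cantor measure on $\pm[1,2]$, whose covariance does not tend to zero.
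2. Let $\mu$ have a compactly supported density that is $\asymp|\xi\mp\xi_0|^{-\alpha}$ near $\pm\xi_0\neq0$ and bounded elsewhere, with $0<\alpha<d$. The variance has order $k^{-d}$, $k^{-d}\log(1/k)$ or $k^{-2\alpha}$ according as $\alpha<d/2$, $\alpha=d/2$ or $\alpha>d/2$. The CLT holds exactly when $\alpha\le d/2$.

**Remarks.** For $d=1$, the constant printed in [ALW, Theorem 1] is (1) with the conditioning $X(0)=X(z)$ replaced by $X(0)=X(z)=0$. The discrepancy comes from the remainder $R_2$ discarded in that proof. Its bound involves $k^2x^2$, which is not small in the region $|x|\asymp1/k$ where most specular points lie.

Theorem 3 does not decide the CLT when (S₀) fails. We also make no claim about the fixed-level questions of [LR, Ga].

**Method.** Translating $x$ is the same as changing the level of $\nabla W(x)-kx$. Hence we only need counts integrated over all levels, and for these the area formula suffices. We combine this with the chaos method of [KL1]. Spectral lower bounds from the second chaos follow an idea of [LR, Ga], and [Ga] suggests expressing contractions spectrally. The main new estimates are Proposition 7 and Lemma 8, which use no decay of correlations. Standard facts on Wiener chaos are taken from [NP, Chapter 2].

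## 2. Preliminaries

Constants $c,C>0$ may depend on $\mu$ and $d$, and may change from line to line.

### 2.1 Counting functions

Spectral truncations of $W$ are smooth and converge to $W$ in $L^q(\Omega;W^{2,q}(U))$, for every $q<\infty$ and every ball $U$. So $W$ has a $C^1$ version for which $X\in W^{1,q}_{\rm loc}$ for all $q$, with weak derivative $H$. We work on the canonical space $\Omega=C^1(\mathbb R^d)$. The shifts $\tau_aW=W(a+\cdot)$ preserve the law and commute with the projection $\Pi_q$ onto the $q$th chaos.

For $k\ge0$, and for $U$ a bounded box or $\mathbb R^d$, put
$$Y_k(x)=X(x)-kx,\qquad J_k(x)=|\det(H(x)-kI)|,$$
$$N_k(u;U)=\#\{x\in U:Y_k(x)=u\}.$$
The count is jointly Borel in $(W,u)$, since having $n$ solutions in a given compact set at mutual distances at least $1/j$ is a closed condition.

The area formula holds for continuous maps in $W^{1,q}_{\rm loc}(\mathbb R^d;\mathbb R^d)$ with $q>d$ [MM]. It gives, for Borel $\varphi\ge0$,
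$$\int\varphi(u)N_k(u;U)\,du=\int_U\varphi(Y_k(x))J_k(x)\,dx. \tag{2}$$
Directly from the definition,
$$N_k(0;a+U)=N_k(ka;U)\circ\tau_a. \tag{3}$$

Let $Z=(X,H)$, and let $\tilde Z$ be a fixed linear transform of $Z$ with identity covariance. Let $\rho(z)\le1$ be the operator norm of $\mathbb E[\tilde Z(0)\tilde Z(z)^T]$. The entries of this matrix are Fourier transforms of complex measures dominated by $C\nu$. Hence $\rho$ is uniformly continuous. Under (S), $\rho\in L^2$ and $\rho\to0$ at infinity.

Call $r_0>0$ *admissible* if $\operatorname{Var}(\Delta_z/|z|)\ge cI$ for $0<|z|\le r_0$. As $r\to0$, $\Delta_{re}/r\to H(0)e$ in $L^2$, uniformly in unit vectors $e$. So small $r_0$ are admissible. If $\mu$ has a density, every $\Delta_z$ with $z\ne0$ is nondegenerate, and every $r_0$ is admissible.

Fix a cube $Q=[0,\ell)^d$ so small that its diameter is admissible and
$$|\rho(z+h)-\rho(z)|\le1/8\qquad(z\in\mathbb R^d,\ h\in Q-Q). \tag{4}$$
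Set $N_k(u)=|Q|^{-1}N_k(u;Q)$. For $k>0$, (3) gives
$$S_k=\int_{\mathbb R^d}F_a\,da,\qquad F_a:=|Q|^{-1}N_k(0;a+Q)=N_k(ka)\circ\tau_a. \tag{5}$$
By (2), $\mathbb E\int N_k(u)\,du=m_k$. Hence $\mathbb ES_k=m_kk^{-d}$.

We write $\mathcal L=L^2(\Omega\times\mathbb R^d,\ \mathbb P\otimes du)$.

### 2.2 Sums over cubes

**Lemma 4.** Let $\sigma$ be a finite measure on $\mathbb R^d$ and let $s>0$.

(i) With constants depending only on $s$ and $d$, for all $y\in\mathbb R^d$,
$$\int e^{-s|y+\xi|^2/k^2}d\sigma(\xi)\le C\max_\square\sigma(\square),$$
$$\iint e^{-s|y+\xi\pm\eta|^2/k^2}d\sigma\,d\sigma\le C\sum_\square\sigma(\square)^2\le C'\iint\mathbf 1_{|\xi-\eta|\le sk}\,d\sigma\,d\sigma .$$

(ii) If $\sigma\ne0$, then $k^{-d}\sum\sigma(\square)^2$ is bounded away from $0$ for $k\le1$. If $\sigma$ has an $L^2$ density, this quantity is bounded and $\max\sigma(\square)=o(k^{d/2})$. Otherwise it tends to $\infty$.

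*Proof.* (i) Let $\sigma_i$ be the mass of the cube with index $i$. On cubes with indices $i,j$, the two Gaussian factors are at most $Ce^{-c|y/k+i|^2}$ and $Ce^{-c|y/k+i\pm j|^2}$. Sum these, using $2\sigma_i\sigma_j\le\sigma_i^2+\sigma_j^2$. For the last inequality, split each cube into a bounded number of pieces of diameter at most $sk$.

(ii) The quantity is the squared $L^2$ norm of the step function equal to $k^{-d}\sigma(\square)$ on each $\square$. Cauchy–Schwarz on a fixed large ball gives the lower bound. If $\sigma$ has density $g\in L^2$, then $\sigma(\square)^2\le k^d\int_\square g^2$, which gives both upper bounds. Finally, the step functions converge weakly to $\sigma$ as measures. If they are bounded in $L^2$ along a sequence, a weak $L^2$ limit is a density for $\sigma$. ∎

## 3. Second moments and proof of Theorem 1

Define
$$G_k(z,v)=p_{\Delta_z}(v+kz)\,\mathbb E\big[J_k(0)J_k(z)\mid\Delta_z=v+kz\big],$$
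so that $G(z)=G_0(z,0)$. Let $U,U'$ be boxes such that $U'-U$ lies in a ball about $0$ of admissible radius. Applying (2) twice, against a test function of $v$, gives
$$\mathbb E\int N_k(u;U)N_k(u+v;U')\,du=\int_U\int_{U'}G_k(y-x,v)\,dy\,dx\quad\text{for a.e. }v. \tag{6}$$

Let $\beta(u)=(1+|u|)^{d+1}$. Define $G_k^*\ge G_k$ by inserting the factor $\beta(X(0))^2$ in the conditional expectation. Put
$$\omega(r)=\int|\xi|^4\min(1,r^2|\xi|^2)\,d\mu .$$
Then $\omega(r)\to0$ as $r\to0$. By Fubini, (G) is equivalent to $\int_0^1\omega(r)\,dr/r<\infty$.

**Lemma 5.** Fix $k_0>0$ and an admissible $r_0$. Write $z=re$ with $|e|=1$, and $w=v/r$. For $0<r\le r_0$ and $0\le k\le k_0$,
$$G_k^*(z,v)\le C\Psi(z,v),\qquad|G_k(z,v)-G_0(z,v)|\le Ck\,\Psi(z,v), \tag{7}$$
where $\Psi(z,v)=r^{-d}(|w|^2+\omega(r))e^{-c|w|^2}$. Moreover, for all small $r$,
$$\int_{|e|=1}G_k(re,0)\,de\ge c\,r^{-d}\omega(r). \tag{8}$$

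*Proof.* Put
$$D=\Delta_z/r,\qquad R_0=H(0)e-D,\qquad R_1=H(z)e-D .$$
The map $W\mapsto W(z-\cdot)$ preserves the law, fixes $D$, and exchanges $H(0)$ and $H(z)$. So estimates at $0$ also hold at $z$.

Let $\psi(s)=(e^{is}-1)/(is)$. In the spectral representation, $D$ and $R_0$ correspond to $-\xi(\xi\cdot e)\psi(\xi\cdot z)$ and $-\xi(\xi\cdot e)(1-\psi(\xi\cdot z))$. We have
$$|1-\psi(s)|^2\asymp\min(1,s^2),\qquad\big|\operatorname{Re}[(1-\psi(s))\overline{\psi(s)}]\big|\le C\min(1,s^2).$$
Consequently
$$\mathbb E|R_0|^2+|\operatorname{Cov}(R_0,D)|\le C\omega(r),\qquad\int_{|e|=1}\mathbb E(R_0\cdot e)^2de\ge c\,\omega(r). \tag{9}$$

*Upper bounds.* The conditioning in $G_k$ is $D=w+ke$. Under it, a centered vector $V$ jointly Gaussian with $D$ is represented as
$$V'+\operatorname{Cov}(V,D)(\operatorname{Var}D)^{-1}(w+ke),$$
where the regression residual $V'$ does not depend on $(w,k)$. The $L^q$ norm of this vector is at most $C_q\|V\|_2(1+|w|)$, and its $k$-derivative is at most $C\|V\|_2$.

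Use an orthonormal basis whose first vector is $e$. As in [AL], the point is that the first column is small: under the conditioning, $(H(0)-kI)e=w+R_0$. By multilinearity, Hölder's inequality and (9), both $\det(H(0)-kI)$ and its $k$-derivative have $L^q$ norms at most
$$C_q\big(|w|+\sqrt{\omega(r)}\big)(1+|w|)^d .$$
The density $p_{\Delta_z}(v+kz)=r^{-d}p_D(w+ke)$ and its $k$-derivative are bounded by $Cr^{-d}e^{-c|w|^2}$. Hölder's inequality now gives (7), after absorbing powers of $1+|w|$ in the exponential.

*Lower bound.* Let $P,P'$ be polynomials of bounded degree in a Gaussian vector of bounded dimension, with arbitrary mean and covariance. Then
$$\mathbb E|PP'|\ge c\|P\|_2\|P'\|_2. \tag{10}$$
Indeed, write both as polynomials in a standard Gaussian vector. The left side is continuous and positive on the compact set $\|P\|_2=\|P'\|_2=1$.

Take $w=0$, and let norms refer to the conditional law. In the basis above,
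$$H(0)-kI=\begin{pmatrix}\alpha&b^T\\b&\Xi\end{pmatrix},\qquad(\alpha,b)=R_0,$$
and its determinant is $P_0=\alpha\det\Xi-b^T\operatorname{adj}(\Xi)\,b$. For $d=1$, read $P_0=\alpha$ and $\det\Xi=1$.

As $r\to0$, the conditional mean and covariance of $\Xi$ converge, uniformly in the basis, to those given $H(0)e=ke$. The limit law is nondegenerate on $\mathrm{Sym}_{d-1}$. So $\|\det\Xi\|_2\ge c$ for small $r$, and (10) gives $\|\alpha\det\Xi\|_2\ge c\|\alpha\|_2$. By (9),
$$\|b^T\operatorname{adj}(\Xi)b\|_2\le C\omega(r),\qquad\|\alpha\|_2^2\ge\operatorname{Var}(R_0\cdot e\mid D)\ge\mathbb E(R_0\cdot e)^2-C\omega(r)^2 .$$
Thus $\|P_0\|_2^2\ge c\,\mathbb E(R_0\cdot e)^2-C\omega(r)^2$.

By (10), the symmetry between $0$ and $z$, and $p_D(ke)\ge c$, we have $G_k(z,0)\ge cr^{-d}\|P_0\|_2^2$. Integrating over $e$, and using (9) and $\omega(r)\to0$, proves (8). ∎

**Proposition 6.** Assume (G). For every $k_0$,
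$$\sup_{0\le k\le k_0}\|\beta N_k\|_{\mathcal L}<\infty .$$
Moreover $N_k\to N_0$ in $\mathcal L$ as $k\to0$.

*Proof.* Let $r_0=\operatorname{diam}Q$. In polar coordinates, uniformly in $v$,
$$\int_{|z|\le r_0}\Psi(z,v)\,dz\le C\int_0^\infty s^2e^{-cs^2}\frac{ds}s+C\int_0^{r_0}\omega(r)\frac{dr}r<\infty. \tag{11}$$
For $x\in Q$ we have $\beta(Y_k(x))\le C\beta(X(x))$. The derivation of (6), with the weight $\beta(u)^2$ inserted, therefore gives
$$\mathbb E\int\beta(u)^2N_k(u)N_k(u+v)\,du\le C\quad\text{for a.e. }v .$$
Since $N_k\in L^1(\Omega\times\mathbb R^d)$ and translations are continuous in $L^1$, we can choose such $v_n\to0$ with $N_k(\cdot+v_n)\to N_k$ almost everywhere. Fatou's lemma proves the first claim.

The function $v\mapsto\langle N_k,N_k(\cdot+v)\rangle_{\mathcal L}$ is now continuous. So (6), (7) and (11) give
$$\big|\|N_k\|_{\mathcal L}^2-\|N_0\|_{\mathcal L}^2\big|\le Ck .$$
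For a bounded random variable $F$ and $\varphi\in C_c(\mathbb R^d)$, (2) and dominated convergence show that $\langle N_k,F\varphi\rangle_{\mathcal L}\to\langle N_0,F\varphi\rangle_{\mathcal L}$. Hence $N_k\to N_0$ weakly. Together with convergence of the norms, this gives strong convergence. ∎

**Proof of Theorem 1.** The mean was computed after (5). Under (G), (5) and Minkowski's inequality give
$$\|S_k\|_2\le k^{-d}\int\|N_k(u)\|_2\,du\le Ck^{-d}\|\beta N_k\|_{\mathcal L}<\infty .$$

Conversely, suppose $\mathbb ES_k^2<\infty$. Since $F_a\le S_k/|Q|$,
$$\|N_k\|_{\mathcal L}^2=k^d\int\mathbb EF_a^2\,da\le k^d|Q|^{-1}\mathbb ES_k^2<\infty .$$
By (6) and Cauchy–Schwarz, $\int_Q\int_QG_k(y-x,v)\,dy\,dx\le|Q|^2\|N_k\|^2_{\mathcal L}$ for almost every $v$. Since $G_k$ is continuous in $v$, Fatou's lemma extends this to $v=0$. Then (8) gives $\int_0^1\omega(r)\,dr/r<\infty$, which is (G). ∎

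## 4. The chaos expansion

In Sections 4–6 we assume (G) and $k\le1$. Write $V_q=\mathbb E(\Pi_qS_k)^2$ and $\Pi_{\ge n}=\sum_{q\ge n}\Pi_q$.

### 4.1 The kernels

For a square-integrable function $F(Z(x))$, the projection $\Pi_qF$ equals $\frac1{q!}:\!\Phi^{(q)}(0)[Z(x),\dots,Z(x)]\!:$. Here $\Phi(\cdot)=\mathbb EF(Z(x)+\cdot)$, and the colons denote the Wick product. Accordingly, define
$$\Phi_{k,u}(y,T)=p(u-y)M(T-kI),\qquad h_{q,k}(u,x)=\tfrac1{q!}:\!\Phi_{k,u}^{(q)}(0)[Z(x),\dots,Z(x)]\!:\,.$$
Projecting (2), with $\varphi\in C_c$, shows that for every bounded box $U$,
$$\Pi_qN_k(u;U)=\int_Uh_{q,k}(u+kx,x)\,dx\quad\text{for a.e. }u. \tag{12}$$

We claim that, with constants independent of $q$,
$$\big|\mathbb E[h_{q,k}(u,x)h_{q,k}(u',y)]\big|\le C\,(2\rho(y-x))^q\,e^{-c(|u|^2+|u'|^2)}. \tag{13}$$
Since $X(x)$ and $H(x)$ are independent, $h_{q,k}(u,x)$ is the orthogonal sum $\sum_{j\le q}\delta_j(u)\,\Pi_{q-j}J_k(x)$, where
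$$\delta_j(u)=p(u)\sum_{|\alpha|=j}\frac{\mathrm{He}_\alpha(\Lambda^{-1/2}u)\,\mathrm{He}_\alpha(\Lambda^{-1/2}X(x))}{\alpha!}$$
and $\mathrm{He}_\alpha$ are the Hermite polynomials. Mehler's formula gives
$$\sum_j2^{-j}\,\mathbb E\delta_j(u)^2=Ce^{-\frac23\langle\Lambda^{-1}u,u\rangle}.$$
Hence $\|h_{q,k}(u,x)\|_2\le C2^{q/2}e^{-c|u|^2}$. The orthogonal projection from the span of the coordinates of $Z(x)$ onto that of $Z(y)$ has norm $\rho(y-x)$, so its $q$th tensor power has norm $\rho(y-x)^q$. This form of Arcones' inequality [Ar] proves (13).

By (5) and (12), for $k>0$,
$$\Pi_qF_a=\frac1{|Q|}\int_{a+Q}h_{q,k}(kx,x)\,dx\ \ \text{for a.e. }a,\qquad\Pi_qS_k=\int_{\mathbb R^d}h_{q,k}(kx,x)\,dx. \tag{14}$$

Identify the first chaos with the real Hilbert space
$$\mathfrak H=\{f\in L^2(\mu):f(-\xi)=\overline{f(\xi)}\},$$
so that $Z(x)$ corresponds to $(i\xi,-\xi\xi^T)e^{ix\cdot\xi}$. Let $I_q$ be the multiple integral, and let $\partial_\xi$ denote differentiation of $M$ in the direction $\xi\xi^T$. We have
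$$\int e^{ikt\cdot x}p(kx-y)\,dx=k^{-d}e^{it\cdot y}e^{-\langle\Lambda t,t\rangle/2}.$$
So (14) becomes $\Pi_qS_k=I_q(K_q)/q!$, with
$$K_q(\xi_1,\dots,\xi_q)=(-1)^qk^{-d}e^{-\langle\Lambda t,t\rangle/2}\Big[\prod_{j=1}^q(t\cdot\xi_j+\partial_{\xi_j})M\Big](-kI),\qquad t=\frac{\xi_1+\dots+\xi_q}k. \tag{15}$$
In particular $V_q=\|K_q\|^2/q!$. Since $M$ is even, $\partial_\xi M(-kI)=O(k|\xi|^2)$. Therefore
$$V_1=(1+O(k^2))\,L(k). \tag{16}$$

### 4.2 A tail bound without mixing

**Proposition 7.** For all $n\ge2$ and $0<k\le1$,
$$\sum_{q\ge n}V_q\le C\big(2^{-n}+\|\Pi_{\ge n}N_k\|_{\mathcal L}\big)A(k).$$
Consequently
$$\sum_{q\ge2}V_q\le CA(k),\qquad\lim_{n\to\infty}\limsup_{k\to0}\frac1{A(k)}\sum_{q\ge n}V_q=0. \tag{17}$$

*Proof.* Bound $\rho^2$ by the sum of the squared entries of the covariance matrix, and write each entry as a Fourier transform. For every $z_0$, Lemma 4(i) gives
$$\int\rho(z)^2e^{-k^2|z-z_0|^2}dz\le Ck^{-d}\iint e^{-|\xi-\eta|^2/(4k^2)}d\nu\,d\nu\le Ck^dA(k).$$
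Summing over $z_0=j/k$, $j\in\mathbb Z^d$, with the summable weights $1/\beta(j)$, we get
$$\int\frac{\rho(z)^2}{\beta(kz)}\,dz\le Ck^dA(k). \tag{18}$$

By (5),
$$\sum_{q\ge n}V_q=\iint\mathbb E[\Pi_{\ge n}F_a\,\Pi_{\ge n}F_b]\,da\,db .$$
We split this integral according to the size of $\rho(b-a)$.

*Pairs with $\rho(b-a)\le1/8$.* By (4), $\rho(y-x)\le1/4$ for $x\in a+Q$ and $y\in b+Q$. For such points, $\sum_{q\ge n}(2\rho)^q\le C2^{-n}\rho^2$. By (13), (14) and (18), these pairs contribute at most
$$C2^{-n}\iint\rho(y-x)^2e^{-ck^2(|x|^2+|y|^2)}dx\,dy\le C2^{-n}k^{-d}\int\rho(z)^2e^{-ck^2|z|^2/2}dz\le C2^{-n}A(k).$$

*Pairs with $\rho(b-a)>1/8$.* Put $g(u)=\|\Pi_{\ge n}N_k(u)\|_{L^2(\Omega)}$. By Cauchy–Schwarz, these pairs contribute at most
$$64\,k^{-d}\int\rho(z)^2\int g(u)g(u+kz)\,du\,dz .$$
Since $\beta(v)\le C(\beta(u)+\beta(u+v))$, Proposition 6 gives
$$\int g(u)g(u+v)\,du\le\frac{C\|g\|_2\|\beta g\|_2}{\beta(v)}\le\frac{C\|\Pi_{\ge n}N_k\|_{\mathcal L}}{\beta(v)} .$$
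Now (18) completes the proof of the first assertion.

Finally, Proposition 6 gives $\|\Pi_{\ge n}N_k\|_{\mathcal L}\to\|\Pi_{\ge n}N_0\|_{\mathcal L}$ as $k\to0$, and this limit tends to $0$ as $n\to\infty$. This proves (17). ∎

## 5. Spectral estimates for the kernels

For a symmetric $K\in\mathfrak H^{\otimes q}$ and $1\le j<q$, let $\|K\|_{(j)}$ be the norm of $K$ as an operator from $\mathfrak H^{\otimes j}$ to $\mathfrak H^{\otimes(q-j)}$. Complexification does not change this norm. Put $\gamma(\xi)=(|\xi|^2+|\xi|^4)^{1/2}$, so that $\nu=\gamma^2\mu$.

**Lemma 8.** We have $\|K_2\|_{(1)}^2\le CB(k)$. For $q\ge3$ and $1\le j<q$,
$$\|K_q\|_{(j)}^2\le C_q\,A(k)\max_\square\nu(\square).$$

*Proof.* By (15),
$$|K_q|\le C_qk^{-d}e^{-c|\xi_1+\dots+\xi_q|^2/k^2}\prod_i\gamma(\xi_i).$$
Division by $\gamma^{\otimes j}$ is an isometry from $L^2(\mu^{\otimes j})$ to $L^2(\nu^{\otimes j})$. So $\|K_q\|_{(j)}$ is at most $C_qk^{-d}$ times the norm of the Gaussian kernel above as an operator from $L^2(\nu^{\otimes j})$ to $L^2(\nu^{\otimes(q-j)})$. Schur's test gives
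$$\|K_q\|_{(j)}^2\le C_qk^{-2d}\zeta_j\zeta_{q-j},\qquad\zeta_j=\sup_y\int e^{-c|y+\xi_1+\dots+\xi_j|^2/k^2}d\nu^{\otimes j}.$$
By Lemma 4(i), $\zeta_1\le C\max\nu(\square)$ and $\zeta_2\le C\sum\nu(\square)^2$. Also $\zeta_{j+1}\le\nu(\mathbb R^d)\zeta_j$. If $q\ge3$, one of $j$ and $q-j$ is at least $2$. Both claims follow. ∎

For lower bounds we need
$$\min_{|e|=1}\partial_e^2M(0)>0. \tag{19}$$
To prove this, write $H(0)$ in block form with entries $\alpha,b,\Xi$, in an orthonormal basis starting with $e$. Almost surely,
$$|\det(H(0)+see^T)|=|\det\Xi|\,\big|\alpha+s-b^T\Xi^{-1}b\big| .$$
Given $(b,\Xi)$, the variable $\alpha$ is Gaussian with a fixed positive variance. Let $\tilde p$ be its conditional density, which is bounded by a constant. Then
$$\partial_e^2M(0)=2\,\mathbb E\big[|\det\Xi|\,\tilde p(b^T\Xi^{-1}b)\big]>0 .$$
Continuity in $e$ gives (19).

**Lemma 9.** Let $\nu_\delta$ be the restriction of $\nu$ to $\{|\xi|\ge\delta\}$. For every $\delta>0$ and all sufficiently small $k$,
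$$V_2\ge c_\delta k^{-2d}\sum_\square\nu_\delta(\square)^2,\qquad\|K_2\|_{(1)}\ge c_\delta k^{-d}\max_\square\nu_\delta(\square).$$

*Proof.* As an operator on $L^2(\mu)$, $K_2$ has the kernel
$$K_2(\xi,-\eta)=k^{-d}e^{-\langle\Lambda t,t\rangle/2}\big[(\partial_\xi+t\cdot\xi)(\partial_\eta-t\cdot\eta)M\big](-kI),\qquad t=\frac{\xi-\eta}k. \tag{20}$$
Suppose $|\xi|,|\eta|\ge\delta$ and $|t|\le s\le1$. The unit vectors in the directions of $\xi$ and $\eta$ differ by at most $2k/\delta$. By (19), $\partial_\xi\partial_\eta M(-kI)\ge c|\xi|^2|\eta|^2$ for small $k$. The other terms in the bracket are bounded by $C_\delta s|\xi|^2|\eta|^2$. Choosing $s=s(\delta)$ small, we get
$$K_2(\xi,-\eta)\ge c_\delta k^{-d}\gamma(\xi)\gamma(\eta)\qquad(|\xi|,|\eta|\ge\delta,\ |\xi-\eta|\le sk).$$
Squaring, integrating and applying Lemma 4(i) gives the first bound.

For the second, choose $E\subset\{|\xi|\ge\delta\}$ of diameter at most $sk$ with $\nu(E)\ge c_\delta\max\nu_\delta(\square)$. The function $\gamma\mathbf 1_E$ has squared norm $\nu(E)$, and the quadratic form of $K_2$ at this function is at least $c_\delta k^{-d}\nu(E)^2$. ∎

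## 6. Proof of Theorem 3

The next lemma uses the characteristic-function argument of [NO]. See [NR] for related results on asymptotic independence.

**Lemma 10.** Fix $1\le q_0<n$. Let
$$U=\sum_{q=1}^{q_0}I_q(f_q),\qquad T=\sum_{q=q_0+1}^nI_q(f_q),$$
where the symmetric kernels $f_q$ depend on $k$ and have bounded norms. Suppose $\|f_q\|_{(j)}\to0$ whenever $q>q_0$ and $1\le j<q$. Then for every real $\lambda$,
$$\mathbb Ee^{i\lambda(U+T)}=e^{-\lambda^2\operatorname{Var}T/2}\,\mathbb Ee^{i\lambda U}+o(1).$$

*Proof.* Let $\mathsf D$ be the Malliavin derivative, and put $v=\sum_{q>q_0}q^{-1}\mathsf DI_q(f_q)$. The duality formula gives $\mathbb E[TF]=\mathbb E\langle v,\mathsf DF\rangle$ for $F\in\mathbb D^{1,2}$.

For $q\ge q'$, the product formula expresses $\langle\mathsf DI_q(f_q),\mathsf DI_{q'}(f_{q'})\rangle$ as a fixed linear combination of multiple integrals of the symmetrized contractions $f_q\otimes_jf_{q'}$, $1\le j\le q'$. If $q>q_0$ and $j<q$, then
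$$\|f_q\otimes_jf_{q'}\|\le\|f_q\|_{(j)}\|f_{q'}\|\to0 .$$
The only other terms with $q>q_0$ have $j=q=q'$ and are constants. Hence $\langle v,\mathsf DU\rangle\to0$ and $\langle v,\mathsf DT\rangle-\operatorname{Var}T\to0$ in $L^2$.

Let $\chi(s)=\mathbb Ee^{i\lambda U+isT}$. By duality,
$$\chi'(s)=-\mathbb E\big[(\lambda\langle v,\mathsf DU\rangle+s\langle v,\mathsf DT\rangle)e^{i\lambda U+isT}\big]=-s\operatorname{Var}(T)\chi(s)+o(1),$$
uniformly for bounded $s$. Solving this equation between $0$ and $\lambda$ proves the lemma. ∎

**Order of the variance.** By (S₀), we can choose $\delta$ such that $\nu_\delta\ne0$ and $\nu-\nu_\delta$ has an $L^2$ density. Lemmas 4(ii) and 9 give $V_2\ge ck^{-d}$ and
$$A(k)\le CV_2+Ck^{-d}\le C'V_2,\qquad B(k)\le C\|K_2\|_{(1)}^2+o(k^{-d}). \tag{21}$$
Together with (16) and (17), this proves
$$\sigma_k^2:=\operatorname{Var}S_k\asymp L(k)+A(k)\ge ck^{-d}.$$
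Write $\tilde S_k=(S_k-\mathbb ES_k)/\sigma_k=\sum_{q\ge1}I_q(f_q)$, where $f_q=K_q/(q!\,\sigma_k)$.

**Case 1: $\mu$ has an atom.** Then $A(k)\asymp B(k)\asymp k^{-2d}$, while $L(k)=O(k^{2-2d})$. So the criterion of the theorem fails. Also $\tilde S_k\ge-\mathbb ES_k/\sigma_k\ge-C$, so the CLT fails too.

**Case 2: $\mu$ has no atom.** Then $\max\nu(\square)\to0$. By Lemma 8, $\|f_q\|_{(j)}\to0$ for all $q\ge3$ and $1\le j<q$. By (17),
$$\lim_{n\to\infty}\limsup_{k\to0}\|\Pi_{\ge n}\tilde S_k\|_2=0 .$$
We may therefore apply Lemma 10 to the first $n$ chaoses of $\tilde S_k$ and then let $n\to\infty$.

Suppose $B=o(L+A)$. Then Lemma 8 also gives $\|f_2\|_{(1)}\to0$, so we can take $q_0=1$. Since $I_1(f_1)$ is Gaussian, we obtain $\mathbb Ee^{i\lambda\tilde S_k}\to e^{-\lambda^2/2}$. This is the CLT.

Conversely, suppose the CLT holds. Taking $q_0=2$ and $U=I_1(f_1)+I_2(f_2)$ gives
$$\mathbb Ee^{i\lambda\tilde S_k}=e^{-\lambda^2(1-\operatorname{Var}U)/2}\,\mathbb Ee^{i\lambda U}+o(1).$$
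So along any sequence on which $\operatorname{Var}U$ converges, $U$ converges in law to a possibly degenerate Gaussian. By hypercontractivity all moments of $U$ are bounded. Hence its fourth cumulant $\kappa_4(U)$ tends to $0$.

Diagonalizing $f_2$, write $U=\sum_i\big(b_i\epsilon_i+\alpha_i(\epsilon_i^2-1)\big)$ with independent standard Gaussians $\epsilon_i$. Then
$$\kappa_4(U)=48\sum_i(\alpha_i^4+\alpha_i^2b_i^2)\ge48\,\|f_2\|_{(1)}^4 .$$
Thus $\|K_2\|_{(1)}=o(\sigma_k)$, and (21) gives $B(k)=o(\sigma_k^2)$. ∎

## 7. Proof of Theorem 2

### Part (a)

If (G) fails, apply Theorem 1. So assume (G), and suppose that $k^d\operatorname{Var}S_k$ is bounded along a sequence $k\to0$. We must prove (S).

By Lemmas 9 and 4(ii), every $\nu_\delta$ has an $L^2$ density. So $\mu$ has a density $f\in L^2_{\rm loc}(\mathbb R^d\setminus\{0\})$. By (20), with $\eta=\xi-kt$,
$$k^dV_2=\frac12\iint e^{-\langle\Lambda t,t\rangle}\Big(\big[(\partial_\xi+t\cdot\xi)(\partial_\eta-t\cdot\eta)M\big](-kI)\Big)^2f(\xi)f(\xi-kt)\,d\xi\,dt .$$
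Restrict the integral to a compact set of pairs $(\xi,t)$ with $\xi\ne0$. There we can pass to the limit, by continuity of translations in $L^2$. Exhausting by such sets gives
$$\iint e^{-\langle\Lambda t,t\rangle}\big(\partial_\xi^2M(0)-m(t\cdot\xi)^2\big)^2f(\xi)^2\,dt\,d\xi<\infty .$$
The $t$-integral is a positive constant times $\mathbb E(\alpha-b\epsilon^2)^2=(\alpha-b)^2+2b^2$, where $\epsilon$ is a standard Gaussian and
$$\alpha=\partial_\xi^2M(0)\ge c|\xi|^4,\qquad b=\tfrac m2\langle\Lambda^{-1}\xi,\xi\rangle\ge c|\xi|^2 .$$
Since $(\alpha-b)^2+2b^2\ge c(\alpha+b)^2$, we conclude that $\int(|\xi|^2+|\xi|^4)^2f^2<\infty$. This is (S).

### Part (b)

By Lemma 4(ii), $A(k)\asymp k^{-d}$ and $B(k)=o(k^{-d})$. Theorem 3 gives the CLT.

Put $g_q(z)=\int\mathbb E[h_{q,0}(u,0)h_{q,0}(u,z)]\,du$. By (13), $|g_q|\le C(2\rho)^q$. Recall that $\rho\in L^2$. For $q\ge2$, (13), (14) and dominated convergence give
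$$k^dV_q=\iint\mathbb E[h_{q,k}(u,0)h_{q,k}(u+kz,z)]\,du\,dz\longrightarrow\int g_q .$$
By (17) and the bound $V_2\ge ck^{-d}$,
$$k^d\sum_{q\ge2}V_q\longrightarrow\theta':=\sum_{q\ge2}\int g_q\in(0,\infty).$$
In view of (16), it remains to show that $\theta'$ equals the expression (1).

We first prove that for all $k\ge0$ and all bounded boxes $U,U'$,
$$\mathbb E\int N_k(u;U)N_k(u;U')\,du=m_k|U\cap U'|+\int_U\int_{U'}G_k(y-x,0)\,dy\,dx. \tag{22}$$
Every radius is admissible, because $\mu$ has a density. The counts belong to $\mathcal L$, since a box is covered by finitely many translates of $Q$. If $U$ and $U'$ are at positive distance, both sides of (6) are continuous in $v$, and (22) follows.

In general, the left side of (22) counts pairs $(x,y)$ of solutions. Pairs with $x=y$ contribute $m_k|U\cap U'|$, by (2). The set $\{(x,y)\in U\times U':x\ne y\}$ is a countable disjoint union of products of boxes at positive distance, by a dyadic decomposition. Summing over these products proves (22).

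Since $M'(0)=0$, we have $h_{0,0}(u,x)=mp(u)$ and $h_{1,0}(u,x)=mp(u)\langle\Lambda^{-1}u,X(x)\rangle$. Therefore
$$g_0=m^2p_2(0),\qquad g_1(z)=-\tfrac12m^2p_2(0)\operatorname{tr}\big(\Lambda^{-1}\nabla^2\Gamma(z)\big).$$
So the integrand in (1) is $\bar G:=G-g_0-g_1$. Expanding the left side of (22) at $k=0$ by means of (12), we get
$$m|U\cap U'|+\int_U\int_{U'}\bar G(y-x)\,dy\,dx=\sum_{q\ge2}\int_U\int_{U'}g_q(y-x)\,dy\,dx. \tag{23}$$
For large $|z|$ we have $\rho(z)\le1/4$. Shrinking $U$ and $U'$ to points then shows that $\bar G(z)=\sum_{q\ge2}g_q(z)=O(\rho(z)^2)$ for large $|z|$. By (7) and (G), $\bar G$ is also locally integrable. Hence $\bar G\in L^1$.

Now take $U=Q$ and $U'=a+Q$ in (23), integrate over $a$, and divide by $|Q|^2$. The sum and the integral may be interchanged. Indeed, the $q$th term equals $\langle\Pi_qN_0(\cdot;Q),\Pi_qN_0(\cdot;a+Q)\rangle_{\mathcal L}$, so the sum of the absolute values is bounded uniformly in $a$, by Cauchy–Schwarz. For large $|a|$ this sum is at most $C\int_Q\int_{a+Q}\rho(y-x)^2\,dy\,dx$, which is integrable in $a$. We obtain $m+\int\bar G=\theta'$, as required.

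### Part (c)

Here $\Gamma$ is $C^4$ with compact support, so (S) holds. In (22), take $U=Q$ and let $U'\uparrow\mathbb R^d$. By (3), the left side becomes
$$k^d\int\mathbb E[N_k(0;a+Q)\,S_k]\,da=k^d|Q|\,\mathbb ES_k^2 .$$
Since $k^d(\mathbb ES_k)^2=\int m_k^2\,p_2(kz)\,dz$, we get the exact formula
$$k^d\operatorname{Var}S_k=m_k+\int\big(G_k(z,0)-m_k^2\,p_2(kz)\big)\,dz .$$
Outside the support of $\Gamma$, the vectors $Z(0)$ and $Z(z)$ are independent and the integrand vanishes. By (7) and (G), the right side therefore equals
$$m+\int\big(G(z)-m^2p_2(0)\big)\,dz+O(k).$$
This is $\theta+O(k)$, because $\int\nabla^2\Gamma=0$. ∎
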